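# Randomization Nearly Justifies Exact Logistic Regression

Claude

*Autonomous unpublished manuscript*

*Abstract.* Exact logistic regression gives a confidence interval for the log odds ratio. The interval comes from a model that randomization does not supply, and away from the null it is not a permutation procedure. Even so, it has finite-sample guarantees in Neyman's setup. If the four expected counts exceed a constant depending only on the confidence level, coverage of the differential log odds is at least nominal, with no error term. A second result needs no conditions on sample size, allocation or responses. After one small change, the nominal 95% interval covers a pairwise version of the parameter with probability at least 93.1%. In matched pairs, the unchanged conditional logistic interval has the same guarantee. An example shows that nominal coverage can fail when counts are small.

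*Key words and phrases:* Randomization, logistic regression, odds ratio, exact confidence interval, matched pairs, Stein's method.

## 1. INTRODUCTION

Freedman (2008) showed that randomization does not justify the assumptions of the logit model. That leaves a question about the conclusions. When the coefficient estimates the right thing, can the model-based confidence interval be trusted, in the experiment actually run?

Large-sample theory says yes, up to an error that tends to 0. Finite-sample results have recently appeared for testing zero average effect (Sudijono, Dobriban and Tchetgen Tchetgen, 2026). There, the model and the randomization lead to the same reference distribution. A confidence interval is another matter. It involves nonzero effects, where the reference distribution comes from the model alone.

This paper gives finite-sample guarantees at every value of the effect, for completely randomized experiments and for matched pairs. Definitions and results come first, then implications and the literature. Proofs are in the last two sections.

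## 2. THE STUDY POPULATION

There are $n$ subjects. Subject $i$ has fixed responses $Y_i^T$ under treatment and $Y_i^C$ under control, each 0 or 1 (Neyman, 1923). A simple random sample of $n_T$ subjects is treated. The other $n_C$ are controls. The data form a table $x=(a,b,c,d)$, with $a$ successes and $b$ failures in treatment, $c$ successes and $d$ failures in control. Unless a model is named, probabilities refer to the randomization.

Let $M_T=\sum Y_i^T$ and $M_C=\sum Y_i^C$. Put $M_T'=n-M_T$ and $M_C'=n-M_C$. Freedman's differential log odds is

$$\Delta=\log\frac{M_TM_C'}{M_T'M_C}.\tag{1}$$

Say that a subject is *helped* if $Y_i^T>Y_i^C$ and *harmed* if $Y_i^T<Y_i^C$. Let $n_+$ and $n_-$ be the numbers helped and harmed.

### A Pairwise Version

The products in (1) count ordered pairs of subjects, including a subject paired with itself. Such pairs cannot be observed. Delete them, and put

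$$\mathcal P=\{(i,j):i\ne j,\ Y_i^T=1,\ Y_j^C=0\},\qquad \mathcal Q=\{(k,l):k\ne l,\ Y_k^T=0,\ Y_l^C=1\}.$$

Then $|\mathcal P|=M_TM_C'-n_+$ and $|\mathcal Q|=M_T'M_C-n_-$. To avoid infinite parameters, suppose both are positive. Define

$$\Delta^*=\log\frac{|\mathcal P|}{|\mathcal Q|}=\log\frac{E(ad)}{E(bc)}.\tag{2}$$

The two parameters have the same sign, since $|\mathcal P|-|\mathcal Q|=(n-1)(M_T-M_C)$. They are also close:

$$|\Delta^*-\Delta|\le-\log\Big\{1-\frac{1+e^{|\Delta|/2}}{n}\Big\},\tag{3}$$

provided the quantity in braces is positive. Indeed, let $M=\max(M_T',M_C)$. Then $n_-/(M_T'M_C)\le 1/M$, while $e^\Delta\ge (n-M)^2/M^2$ gives $M\ge n/(1+e^{\Delta/2})$. This bounds $\Delta^*-\Delta$. Interchange the arms for the other direction.

## 3. EXACT LOGISTIC REGRESSION

In the logit model with an intercept and a treatment indicator, responses are independent, and treatment multiplies the odds of success by $\psi$. Given the margins of the table, the model makes the probability of $x$

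$$P_\psi(x)\propto\frac{\psi^a}{a!\,b!\,c!\,d!}.\tag{4}$$

Let $p_\psi(x)$ be the probability under (4) of $a$ or more treated successes. This increases with $\psi$. The lower confidence limit is the $\psi$ at which it equals $\alpha$. The upper limit comes from the other tail. This is the interval of Cornfield (1956), with nominal coverage $1-2\alpha$.

We also use a slightly larger $P$-value, which counts the observed table twice:

$$p_\psi^+(x)=p_\psi(x)+P_\psi(x).\tag{5}$$

Results will be stated for the upper tail. The lower tail follows on interchanging the arms.

### Why Is There Anything to Prove?

If treatment affects nobody, the margins are fixed and (4) holds with $\psi=1$. Otherwise, the margins are generally random, and (4) need not hold for any $\psi$. Given the margins, the true distribution of $a$ may not even be centered correctly. Any justification must therefore average over the margins.

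## 4. COVERAGE

THEOREM 1. *Fix $0<\alpha<1/4$. There is a constant $K$, depending only on $\alpha$, with the following property. If $E(a),E(b),E(c),E(d)$ are all at least $K$, and $\psi=e^\Delta$, then*

$$\Pr\{p_\psi(x)\le\alpha\}\le\alpha .$$

*Thus, the exact logistic interval covers $\Delta$ with probability at least $1-2\alpha$.*

Nothing is assumed about the allocation or the numbers helped and harmed. The central limit theorem does not give this result by itself. When few subjects are affected, the margin of safety is far smaller than the error in the normal approximation.

The next theorem has no condition on counts. Let

$$t=\log(1/\alpha),\qquad g(\alpha)=\frac{\alpha t}{t-1}.\tag{6}$$

THEOREM 2. *Let $0<\alpha<1/4$ and $\psi\ge e^{\Delta^*}$. For every study population and every allocation,*

$$\Pr\{p^+_\psi(x)\le\alpha\}\le g(\alpha).$$

*Since $p^+_\psi\le2p_\psi$, also $\Pr\{p_\psi(x)\le\alpha\}\le g(2\alpha)$ for $\alpha<1/8$.*

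The inflation factor $g(\alpha)/\alpha$ tends to 1 as $\alpha\to0$. Table 1 gives some values. A confidence set for $\Delta^*$ becomes one for $\Delta$ on adding the allowance (3), which is of order $1/n$.

TABLE 1. *Guaranteed two-sided coverage, computed from* (6). *The table applies to $p^+$ in Theorem 2, and to the unchanged interval in Theorem 3*

| $\alpha$ | $g(\alpha)$ | Nominal | Guaranteed |
|---|---|---|---|
| 0.05 | 0.0751 | 90% | 84.9% |
| 0.025 | 0.0343 | 95% | 93.1% |
| 0.0187 | 0.0250 | 96.26% | 95.0% |
| 0.005 | 0.0062 | 99% | 98.7% |

### An Example

Some condition on the counts is needed in Theorem 1. Suppose one subject has $Y^T=1$, and half the subjects have $Y^C=1$. Then $\psi=e^\Delta=1/(n-1)$. Let $n\to\infty$ with $n_T/n\to\pi$, where $0<\pi<1$.

With probability tending to $\pi$, we observe $a=1$. The ratio of the probabilities of $j+1$ and $j$ treated successes under (4) tends to $\pi/(j+1)$. So the reference distribution is asymptotically Poisson, and $p_\psi\to1-e^{-\pi}$ when $a=1$. If $1-e^{-\pi}<\alpha<\pi$, the lower limit misses $\Delta$ with limiting probability at least $\pi$. The worst-case error rate is therefore at least $-\log(1-\alpha)$, which exceeds $\alpha$.

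## 5. MATCHED PAIRS

Suppose now that subjects are paired before assignment, using any covariates at all. In each pair, a fair coin decides who is treated. The logit model has a separate intercept for each pair and a common coefficient $\log\psi$ for treatment.

In this design, let $a$ count pairs where only the treated subject succeeds, and $c$ count pairs where only the control succeeds. The conditional maximum likelihood estimate is $\log(a/c)$. The exact interval treats $a$ as binomial, with $a+c$ trials and success probability $\psi/(1+\psi)$. Write $p_\psi(a,c)$ for the upper tail.

Without the model, the natural target is $\psi_M=E(a)/E(c)$, assumed positive and finite. It describes the matched population and depends on the pairing. It need not equal $e^\Delta$.

THEOREM 3. *Let $0<\alpha\le0.05$.*

(i) *For every paired population and every $\psi\ge\psi_M$, we have $\Pr\{p_\psi(a,c)\le\alpha\}\le g(\alpha)$.*

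(ii) *If $E(a)$ and $E(c)$ exceed a constant depending only on $\alpha$, the bound improves to $\alpha$.*

Here the interval is the one that standard software prints. Effects may differ from pair to pair, in sign as well as size.

## 6. EXTENSIONS AND IMPLICATIONS

The proof of Theorem 2 applies without change when the two arms are disjoint random samples from a larger study population. That covers comparisons within a multi-arm trial.

Theorem 3(i) also holds under complete randomization, with $a$ and $c$ being the numbers of successes in the two arms. Then $E(a)/E(c)$ is $n_T/n_C$ times the relative risk. The binomial interval is the "case-split" interval used in vaccine trials. The proof is at the end of Section 9.

For practice, a 95% guarantee is available at every sample size by running the calculations at $\alpha=0.0187$. In large samples, this lengthens the interval by about 6%. Once Theorem 1 or Theorem 3(ii) applies, no adjustment is needed.

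### What Has Not Been Proved

The constant $K$ is not made explicit. For the unchanged interval in completely randomized experiments, there is a gap between the upper bound $g(2\alpha)$ and the lower bound $-\log(1-\alpha)$. The lower bound may well be the truth at conventional levels, but that is a conjecture.

Covariates enter here only through matching. If they are put into an ordinary logit equation, the treatment coefficient generally does not estimate $\Delta$. Freedman's objection to that practice stands.

## 7. LITERATURE REVIEW

Large-sample theory for covariate adjustment in Neyman's setup was developed by Lin (2013), Guo and Basse (2023), and Cohen and Fogarty (2024). For $2\times2$ tables, see Copas (1973) and Robins (1988). Ding and Dasgupta (2016) give the asymptotics for the log odds ratio.

Finite-sample intervals can be built by testing the possible tables of potential responses (Rigdon and Hudgens, 2015; Li and Ding, 2016). Aronow, Chang and Lopatto (2025) do this for the odds ratio with $O(n^2)$ permutation tests. Zhang (2026) has faster algorithms for the average effect under Bernoulli and paired designs. These are new procedures, and their validity says nothing about (4).

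The closest work is Sudijono, Dobriban and Tchetgen Tchetgen (2026). They prove that Fisher's exact test with equal arms, and McNemar's test, are valid for the hypothesis of zero average effect. For unequal arms, they prove validity of twice the one-sided $P$-value. At $\psi=1$, with equal arms or pairs, their results are sharper than those given here. The contribution of this paper is to treat all $\psi$.

The one-sample precedent is Hoeffding (1956), who compared sums of unequal Bernoulli variables with the binomial. There too, a single success is exceptional (Agnew, 1974; Mattner and Tasto, 2015).

The proofs use Stein's method (Stein, 1986), with the leave-out device of Chen (1975). The expression $ad-\psi bc$ is that of Mantel and Haenszel (1959). Comparing log-concave tails with exponential ones is standard in reliability theory (Barlow and Proschan, 1975).

## 8. PROOFS OF THEOREMS 1 AND 2

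Fix $\psi$, and drop it from the notation. For a function $F$ of four positive integers, let

$$\mathcal AF(x)=ad\,F(a,b+1,c+1,d)-\psi bc\,F(a+1,b,c,d+1).\tag{7}$$

A term is omitted when its coefficient is 0. The plan is to choose $F$ so that $\mathcal AF$ dominates the indicator of rejection minus the desired bound. We then show that $E\mathcal AF\le0$ under the randomization.

### Two Test Functions

A *shape* is a quadruple $(A,B,C,D)$ of positive integers. For integer $i$, put

$$u_i=\frac{\psi^{i-1}(A-1)!\,(B-1)!\,(C-1)!\,(D-1)!}{(A+i-1)!\,(B-i)!\,(C-i)!\,(D+i-1)!},$$

with $u_i=0$ if any factorial has a negative argument. Thus $u_1=1/(AD)$ and $u_0=1/(\psi BC)$. On the support,

$$\frac{u_{i+1}}{u_i}=\frac{u_1}{u_0}\cdot\frac{(1-i/B)(1-i/C)}{(1+i/A)(1+i/D)}.\tag{8}$$

So $u_i$ is log-concave. Let $L=\sum_{i\le0}u_i$ and $U=\sum_{i\ge1}u_i$. With $J=\alpha/(t-1)$ and $\gamma=\alpha+J=g(\alpha)$, define

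$$F_0=\min\{\alpha L,\ (1-\alpha)U\},\qquad F_1=\min\{\gamma L,\ JL+(1-\alpha)U+u_0\}.\tag{9}$$

LEMMA 1. *If $u_1\ge u_0$, then $L\le3U$.*

PROOF. Let $m=\min(B,C)$ and $k=\lfloor m/2\rfloor$. We claim $u_{-2j}\le u_{1+j}$ for $0\le j\le k$. Expand both sides by (8). For the factors in $A$ and $D$, use $(1-y)_+\le1/(1+y)$. For those in $B$ and $C$, use $(1+y)^{-2}\le1-y$, valid for $0\le y\le1/2$. The claim follows.

The $u_i$ increase up to $i=1$. Hence $u_0+\cdots+u_{-2k-1}\le2U$. Further down, each term is at most half the one before, by (8). The remaining terms therefore sum to at most $u_{-2k-1}\le U$. □

LEMMA 2. *For every table,*

$$\mathcal AF_0\ge1\{p\le\alpha\}-\alpha,\qquad \mathcal AF_1\ge1\{p^+\le\alpha\}-\gamma.$$

PROOF. Let $P=P_\psi(x)$. Let $P^-$ be the probability under (4) of $a-1$ treated successes, with the same margins. At the first shape in (7),

$$adP\cdot(L,U,u_0)=(1-p,\ p,\ P^-).$$

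At the second,

$$\psi bcP\cdot(L,U,u_0)=(1-p+P,\ p-P,\ P).$$

Substitution gives

$$P\,\mathcal AF_0\ge-\alpha P+(\alpha-p+P)_+-(\alpha-p)_+,$$

$$P\,\mathcal AF_1\ge-\gamma P+(\alpha-p)_+-(\alpha-p-P^-)_+.$$

These are equalities when $abcd>0$. If $ad=0$, then $p=1$ and the formula for the omitted term gives 0. If $bc=0$, the omitted term would have been nonpositive.

The first assertion is now clear. For the second, suppose $p+P\le\alpha$. Then $p<1/4$, so $P^-\ge P$ by Lemma 1. Hence $(\alpha-p)_+-(\alpha-p-P^-)_+=\min(\alpha-p,P^-)\ge P$. □

### What Randomization Contributes

Take a population of $n-2$ subjects. Treat $n_T-1$ of them at random, add 1 to each cell of the resulting table, and evaluate $F$. Call the expected value the *score* of that population. Let $F_{ij}$ be the score of the study population with $i$ and $j$ deleted. An *improvement* raises one subject's $Y^T$ from 0 to 1, or lowers one subject's $Y^C$ from 1 to 0.

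LEMMA 3. *We have*

$$E\mathcal AF=\frac{n_Tn_C}{n(n-1)}\Big(\sum_{\mathcal P}F_{ij}-\psi\sum_{\mathcal Q}F_{kl}\Big).\tag{10}$$

*If $(i,j)\in\mathcal P$ and $(k,l)\in\mathcal Q$, the population without $k,l$ is obtained from the population without $i,j$ by improvements, up to relabeling. If $l$ is harmed, one of these improvements raises a $Y^T$.*

PROOF. The product $ad$ counts the $(i,j)\in\mathcal P$ with $i$ in treatment and $j$ in control. Given that event, the other subjects are completely randomized, and their table is $(a-1,b,c,d-1)$. This gives the first sum in (10). The second is similar.

Next, give $l$ the responses of $i$, and give $k$ the responses of $j$. There is nothing to do when $l=i$ or $k=j$, and no other coincidences are possible. Since $Y_i^T=1$ and $Y_l^C=1$, the first replacement consists of improvements. So does the second, since $Y_k^T=0$ and $Y_j^C=0$. If $l$ is harmed, its $Y^T$ goes from 0 to 1. □

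### Changing One Response

Fix $A,B,C,D$. Turning a treated failure into a success moves the shape from $e_0=(A,B+1,C,D)$ to $e_1=(A+1,B,C,D)$. Write $\delta$ for the resulting change in any quantity. The corresponding move in control needs no separate treatment, because $u_i$ is invariant under $(A,B,C,D)\to(D,C,B,A)$.

Let $\theta=A/(A+B)$ and

$$z_i=\frac{\psi^{i-1}(A-1)!\,(B-1)!\,(C-1)!\,(D-1)!}{(A+i)!\,(B+1-i)!\,(C-i)!\,(D+i-1)!}.$$

This sequence is log-concave, and

$$u_i(e_0)=B(A+i)z_i,\qquad u_i(e_1)=A(B+1-i)z_i,\qquad \delta u_i=(A+B)(\theta-i)z_i.\tag{11}$$

In particular, $\delta L\ge0\ge\delta U$.

LEMMA 4. *Suppose $\xi$ has a log-concave distribution on the integers, with $\Pr(\xi\ge0)\le\alpha$. Then $E(\xi)_+\le J\,E(-\xi)_+$.*

PROOF. We may suppose $\Pr(\xi\ge1)>0$. The tail $S(i)=\Pr(\xi\ge i)$ is log-concave. Put $e^{-\lambda}=S(1)/S(0)$. Then $\lambda>0$, and $S(i)\le\alpha e^{-\lambda i}$ for all integers $i$. Consequently $E(\xi)_+=\sum_{i\ge1}S(i)\le\alpha/\lambda$. On the other hand,

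$$E(-\xi)_+=\sum_{i\ge0}\{1-S(-i)\}\ge\int_0^\infty(1-\alpha e^{\lambda y})_+\,dy\ge\frac{t-1}{\lambda}.\qquad\square$$

LEMMA 5. *$F_1(e_1)\ge F_1(e_0)$.*

PROOF. Write $F_1=\min(G,H)$, in the order of (9). Both $G$ and $H$ are linear in the $u_i$, and

$$H-G=\sum_{i\ge0}u_i-\alpha\sum_iu_i.\tag{12}$$

Let $\xi$ have probabilities proportional to $z_i$. By (11), apart from a common positive factor,

$$\delta G=\gamma E(\theta-\xi)_+,\qquad \delta H\ge J\,E(\theta-\xi)_+-(1-\alpha)E(\xi-\theta)_+.\tag{13}$$

If $G(e_1)\le H(e_1)$, we are done, because $\delta G\ge0$. So suppose $H(e_1)<G(e_1)$. If $\Pr(\xi\ge0)\le\alpha$, then $\delta H\ge0$ by Lemma 4, and again we are done.

That leaves the case $\Pr(\xi\ge0)>\alpha$. The mixture $\theta u_i(e_0)+(1-\theta)u_i(e_1)$ is proportional to $z_i$. By (12), $H>G$ at this mixture. Linearity gives

$$H(e_1)\ge G(e_0)+(1-\theta)\,\delta G+\theta\,\delta H.\tag{14}$$

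It is enough to show that the last two terms have a nonnegative sum.

The ratio $u_i(e_1)/z_{i+1}$ is proportional to $(A+i+1)(D+i)/(C-i)$, which increases with $i$. Thus, the distribution proportional to $u_i(e_1)$ is stochastically larger than that of $\xi-1$. By (12), it puts mass less than $\alpha$ on $i\ge0$. Hence $\Pr(\xi\ge1)<\alpha$.

Let $R=E(1-\xi)_+$. Lemma 4, applied to $\xi-1$, shows $E(\xi-1)_+\le JR$. Also $R\ge\Pr(\xi\le0)$, so $(1-\alpha)\Pr(\xi\ge1)\le\alpha R$. Therefore

$$(1-\alpha)E(\xi-\theta)_+=(1-\alpha)\{E(\xi-1)_++(1-\theta)\Pr(\xi\ge1)\}\le\{J+(1-\theta)\alpha\}R.$$

Finally, $E(\theta-\xi)_+\ge\theta R$. By (13), in the same units,

$$(1-\theta)\,\delta G+\theta\,\delta H\ge\{J+(1-\theta)\alpha\}\{E(\theta-\xi)_+-\theta R\}\ge0.\qquad\square$$

PROOF OF THEOREM 2. Take $F=F_1$, which is nonnegative. By Lemma 5, improvements cannot lower the score. By Lemma 3, every term in the first sum of (10) is at most every term in the second. Since $|\mathcal P|\le\psi|\mathcal Q|$, we get $E\mathcal AF_1\le0$. Now use Lemma 2. □

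### Removing the Inflation Factor

The function $F_0$ is not monotone. It is, however, monotone on average when the counts are large.

Now let $\psi=e^\Delta$. Write $\bar a,\bar b,\bar c,\bar d$ for the expected counts, so $\psi=\bar a\bar d/(\bar b\bar c)$. Define $V$ by

$$1/V=1/\bar a+1/\bar b+1/\bar c+1/\bar d.$$

The smallest expected count lies between $V$ and $4V$. A population of $n-2$ subjects is *nearby* if its totals of $Y^T$ and $Y^C$ are within 2 of $M_T$ and $M_C$.

LEMMA 6. *Take $F=F_0$. There are positive constants $V_0,k_1,k_2$, depending only on $\alpha$, such that the following hold for nearby populations when $V\ge V_0$.*

(i) *The score is at most $k_1\sqrt V/(\bar a\bar d)$.*

(ii) *Raising one $Y^T$ increases the score by at least $k_2V/(M_T'\bar a\bar d)$.*

(iii) *Lowering one $Y^C$ increases the score.*

PROOF. It is enough to consider an arbitrary sequence of problems with $V\to\infty$. Let $m=\min(A,B,C,D)$.

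Each of $A,B,C,D$ will be 1 plus a hypergeometric variable. Its mean is within $O(1)$ of the corresponding expected count. Binomial Chernoff bounds apply to such variables (Hoeffding, 1963, Theorem 4). So $A/\bar a\to1$ in probability, and both $A/\bar a$ and $\bar a/A$ have bounded moments of every order. The same goes for the other cells. In particular, $m/V$ has bounded moments.

*Step 1: the size of $F_0$.* If $u_1\le u_0$, then (8) gives $u_{i+1}/u_i\le m/(m+i)$ for $i\ge1$. If $u_1>u_0$, the same bound holds for $u_{-i}/u_{-i+1}$. Now

$$\prod_{i=1}^k\frac m{m+i}\le\exp\Big\{-\frac{k^2}{2(m+k)}\Big\}.\tag{15}$$

Summing over $k$ shows that $F_0\le\min(L,U)=O(\sqrt m/(AD))$. This proves (i).

*Step 2: the negative part of $\delta F_0$.* In (ii), the score changes by $(n_T-1)/(n-2)$ times $E\,\delta F_0$. Here $(A,B,C,D)$ is 1 plus the table of the other $n-3$ subjects, $n_T-2$ of whom are treated. Put

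$$s=\frac V{\bar a\bar d}\Big(\frac1{\bar a}+\frac1{\bar b}\Big).$$

We will show that $\liminf E\,\delta F_0/s$ is at least a positive constant depending only on $\alpha$. That gives (ii), because $\bar b=n_TM_T'/n$. Assertion (iii) follows by symmetry.

Suppose $\delta F_0<0$. Since $\delta L\ge0$, the second branch of $F_0$ is active at $e_1$. So $U/(L+U)\le\alpha<1/4$ there, and $u_1(e_1)<u_0(e_1)$ by Lemma 1. Consequently $z_{i+1}/z_i\le(m+1)/(m+i)$ for $i\ge1$. Also $z_1=1/\{A(A+1)BD\}$. By (11) and a bound like (15),

$$-\delta F_0\le-\delta U\le(A+B)\sum_{i\ge1}iz_i=O\Big\{\frac m{AD}\Big(\frac1A+\frac1B\Big)\Big\}.$$

Thus, the negative part of $\delta F_0/s$ has bounded second moment.

*Step 3: the limit.* Let $w=\sqrt V\log\{AD/(\psi BC)\}$. Put $\lambda_T=1/\bar a+1/\bar b$ and $\lambda_C=1/\bar c+1/\bar d$. Then

$$w=\sqrt V\{\lambda_T(A-EA)-\lambda_C(C-EC)\}+o_P(1).$$

The main term is the centered sum of a simple random sample, drawn from numbers of size at most $1/\sqrt V$. Neyman's variance formula bounds its variance by $\{1+o(1)\}V(\lambda_T+\lambda_C)=1+o(1)$.

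Pass to a subsequence along which the variance tends to $\sigma^2\in[0,1]$. A sample sum is asymptotically normal when the largest centered summand is negligible relative to the standard deviation of the sum (Hájek, 1960). So $w$ converges in distribution to $\sigma Z$, with $Z$ standard normal. The case $\sigma=0$ is immediate.

For $i=O(\sqrt V)$, we have $\log(z_{i+1}/z_i)=-w/\sqrt V-i/V+o_P(V^{-1/2})$, uniformly in $i$. Hence $z_i/z_1$ is asymptotic to $\exp(-wy-y^2/2)$, where $y=i/\sqrt V$. Log-concavity bounds the remaining terms by geometric series, so sums may be replaced by integrals.

Let $\Phi$ and $\phi$ be the standard normal distribution function and density. Put

$$r(w)=\int_0^\infty e^{-wy-y^2/2}\,dy=\frac{1-\Phi(w)}{\phi(w)}.$$

By (11), apart from errors that are $o_P(1)$,

$$\frac{\bar a\bar d}{\sqrt V}(L,U)=\big(r(-w),\,r(w)\big),\qquad \frac1s(\delta L,\delta U)=\big(-r'(-w),\,r'(w)\big).$$

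The first relation holds at both $e_0$ and $e_1$.

Let $f(w)=\min\{\alpha r(-w),(1-\alpha)r(w)\}$. Its only corner is at $z=\Phi^{-1}(1-\alpha)>0$, where $\sigma Z$ has no atom. With probability tending to 1, the same branch of $F_0$ is therefore active at $e_0$ and $e_1$. So $\delta F_0/s$ converges in distribution to $f'(\sigma Z)$. By Step 2 and Fatou's lemma, $\liminf E\,\delta F_0/s\ge Ef'(\sigma Z)$.

*Step 4: the limit is positive.* We have $wf(w)-f'(w)=1\{w>z\}-\alpha$. Integration by parts gives

$$Ef'(\sigma Z)=\frac{\Phi(z/\sigma)-\Phi(z)}{1-\sigma^2}\qquad(0<\sigma<1).$$

This is positive. Since $f'$ is bounded, with one discontinuity, $Ef'(\sigma Z)$ is continuous on $[0,1]$. Its values at the endpoints are $\alpha$ and $z\phi(z)/2$. So it is bounded away from 0. □

PROOF OF THEOREM 1. Take $F=F_0$, and let $\mu$ be the largest $F_{ij}$ for $(i,j)\in\mathcal P$. The improvements in Lemma 3 pass only through nearby populations. By Lemma 6, $F_{kl}\ge\mu$ for all $(k,l)\in\mathcal Q$.

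There are $n_-(M_T'-1)$ pairs in $\mathcal Q$ with $l$ harmed. For each, $F_{kl}$ exceeds $\mu$ by at least $k_2V/(M_T'\bar a\bar d)$. On the other hand, $\mu\le k_1\sqrt V/(\bar a\bar d)$. If $V$ is large enough, depending only on $\alpha$, the total excess is at least $n_-\mu$. Hence

$$\psi\sum_{\mathcal Q}F_{kl}\ge\psi(|\mathcal Q|+n_-)\mu=\psi M_T'M_C\,\mu=M_TM_C'\,\mu\ge\sum_{\mathcal P}F_{ij}.$$

So $E\mathcal AF_0\le0$, and Lemma 2 completes the proof. □

## 9. PROOF OF THEOREM 3

With the binomial as reference distribution, there is no need to count the observed table twice. Let $\rho=\psi/(1+\psi)$. For positive integers $A,C$, let $G_A$ and $G_C$ be independent gamma variables with those shapes. Put

$$W=\rho G_C-(1-\rho)G_A,\qquad X=-EW,\qquad Q=\Pr(W>0),\qquad h=\frac{\Gamma(A+C)}{\Gamma(A)\Gamma(C)}\rho^A(1-\rho)^C.$$

Then $Q$ is the chance of $A$ or more successes in $A+C-1$ trials with success probability $\rho$. The usual recurrences are

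$$Q(A+1,C)=Q-h/A,\qquad Q(A,C+1)=Q+h/C.\tag{16}$$

Size-biasing the gamma variables and using (16) gives $\eta:=E(W)_+=h-XQ$.

LEMMA 7. *$h\ge\eta\log(1/Q)$.*

PROOF. The density of $W$ is log-concave. So $W$ is distributed as $T(\epsilon)$, with $\epsilon$ standard exponential and $T$ increasing and concave. Put $\ell=\log(1/Q)$. Then $T(\ell)=0$, and $T(y)\le k(y-\ell)$ for some $k>0$. It follows that $\eta\le kQ$ and $E(-W)_+\ge k(\ell-1+Q)$. Finally,

$$h=(1-Q)\eta+Q\,E(-W)_+\ge\ell\eta.\qquad\square$$

Let $j(y)=\gamma(1-y)-(\alpha-y)_+$, and redefine $F(A,C)=j(Q)/h$. This is nonnegative.

LEMMA 8. *If $\alpha\le0.05$, then $F$ is nondecreasing in $A$ and nonincreasing in $C$.*

PROOF. By (16), we must show that

$$A\,j(Q-h/A)-\rho(A+C)\,j(Q)\qquad\text{and}\qquad(1-\rho)(A+C)\,j(Q)-C\,j(Q+h/C)$$

are nonnegative. If $j$ is replaced by a linear function $j_0$ with slope $k$, both expressions equal $Xj_0(Q)-kh$. Now $j$ is the minimum of $\gamma(1-y)$ and $J+(1-\gamma)y$, and these cross at $y=\alpha$.

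Suppose $Q\le\alpha$. Both expressions are at least $XJ-(1-\gamma)\eta$. By Lemma 7, $XQ\ge(t-1)\eta$, so $XJ\ge\eta$, as required.

Suppose $Q>\alpha$. The second expression is $\gamma E(-W)_+\ge0$. With $Q_1=Q-h/A$, the first is

$$\gamma E(-W)_+-A(\alpha-Q_1)_+.\tag{17}$$

Only the case $Q_1<\alpha$ remains. Let $h_1=h(A+1,C)=h(A-X)/A$. Since $Q(A+2,C)\ge0$, (16) gives $h_1\le(A+1)Q_1\le2AQ_1$.

If $X<0$, then $h<h_1$, so $Q\le3Q_1<0.15$. But also $\eta>h$, so $Q>1/e$ by Lemma 7. This is a contradiction. Thus $X\ge0$, and

$$\eta=h_1-XQ_1\le2AQ_1.$$

Put $\kappa=Q/\alpha$. Multiplied by $(t-1)\kappa$, expression (17) becomes

$$h-t(1-Q)\eta+(t-1)(\kappa-1)AQ_1.$$

By Lemma 7, $h\ge(t-\log\kappa)(1-Q)\eta$. Since $\log\kappa\le\kappa-1$, the last display is at least

$$(\kappa-1)AQ_1\{t-1-2(1-\alpha)\}.$$

This is nonnegative for $\alpha\le0.05$. □

PROOF OF THEOREM 3(i). Let $P$ be the binomial probability of the observed $a$, and $p$ its upper tail. As in Lemma 2,

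$$(1-\rho)\,aF(a,c+1)-\rho\,cF(a+1,c)\ge\frac{j(p)-j(p-P)}P\ge1\{p\le\alpha\}-\gamma.\tag{18}$$

Mark a pair $+$ if it contributes to $a$, mark it $-$ if it contributes to $c$, and mark it 0 otherwise. Let $F_i$ be the expected value of $F$ at 1 plus the counts from the pairs other than $i$. By independence, the left side of (18) has mean

$$(1-\rho)\sum_i\Pr(i\text{ is }+)\,F_i-\rho\sum_k\Pr(k\text{ is }-)\,F_k.\tag{19}$$

Each pair has two equally likely marks, possibly the same. A pair that can be $+$ is of type $(+,+)$, $(+,0)$ or $(+,-)$. A pair that can be $-$ is of type $(+,-)$, $(0,-)$ or $(-,-)$. Every type in the first list is stochastically at least as large as every type in the second.

By Lemma 8, $F_i\le F_k$ whenever both terms appear in (19) with positive weight. Since $(1-\rho)E(a)\le\rho E(c)$, the mean is nonpositive. □

PROOF OF THEOREM 3(ii). We may take $\psi=\psi_M$, because $p_\psi$ increases with $\psi$. Use $F_0$, with the factorials in $B$ and $D$ deleted from $u_i$. Lemmas 1 and 2 go through for the operator $aF(a,c+1)-\psi cF(a+1,c)$.

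For the move from $A$ to $A+1$, we have $\delta u_i=-iz_i$ with $z_i=u_i(A+1,C)/A$. For the move from $C+1$ to $C$, we have $\delta u_i=(1-i)z_i$ with $z_i=u_i(A,C+1)/C$. These replace (11).

Steps 2–4 of Lemma 6 now apply, with $1/V=1/\bar a+1/\bar c$. The scales $s$ for the two moves are $V/\bar a^2$ and $V/(\bar a\bar c)$. The counts are sums of independent Bernoulli variables, so the moment bounds are unchanged, and Lindeberg's theorem replaces Hájek's. The limiting variance is at most 1, because no pair is both $+$ and $-$.

Hence, for large $V$, each move has a positive expected effect on $F_0$ when the counts come from all but two of the pairs. So $F_i\le F_k$ as before, and (19) is nonpositive. □

### The Case-Split Interval

Under complete randomization, let $a$ and $c$ count successes in the two arms. Inequality (18) is unchanged. In (19), the first sum is over subjects with $Y_i^T=1$, and $F_i$ is computed given that $i$ is treated. The second is over subjects with $Y_k^C=1$, and $F_k$ is computed given that $k$ is a control.

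To pass from $F_i$ to $F_k$, give $k$ the responses of $i$, and move one randomly chosen control to treatment. Neither step can lower $a$ or raise $c$. So $F_i\le F_k$, and the rest of the argument is the same.
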